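\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\mr}{\mathrm{map\mbox{-}rad}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\ve}{\varepsilon}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{The mapping radius of a circle in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed curve of length $L\le 2\pi$ on the unit sphere $S^2$ lies in a
hemisphere. Bergman asked how large a cap is needed when $L>2\pi$, and
conjectured that the worst curve is at first a three-peaked crown.

We find the exact answer for all $L$ in an interval $[2\pi,L_0]$.
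The radius needed is $\pi/2+\ve$, where
$L=4\arccos(\tan^2\ve)+8\sin\ve\,\arcsin(\tan\ve)$, and for $L>2\pi$ the
only extremal curve is a belt threaded around four circular pulleys.

Belts exist up to $L=2\sqrt2\,\pi$, and they beat the crown for
$2\pi<L\le3.48\,\pi$. We also give an upper bound valid for all lengths.
The number $L_0>2\pi$ is not made explicit, and we leave open whether it can
be taken to be $2\sqrt2\,\pi$.
\end{abstract}

\section{The definition, and three curves.}\label{S.intro}

\begin{definition}[first paragraph after Bergman \cite{B}]\label{D.mr}
For a nonempty subset $A$ of a metric space $Y$, let
$\rad_Y(A)=\inf_{y\in Y}\sup_{a\in A}d(a,y)$. The {\em mapping radius}
$\mr(X,Y)$ is the supremum of $\rad_Y(f(X))$ over all nonexpansive maps
$f:X\to Y$. We write $S^1_L$ for the circle of circumference $L$, and $S^2$
for the unit sphere of $\R^3$, each with its geodesic metric.

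A {\em curve} will mean a rectifiable closed curve $\gamma$ in $S^2$. Its
length is $\len(\gamma)$, and its {\em excess}
$e(\gamma)\in[-\pi/2,\pi/2]$ is defined by
\begin{equation}\label{x.excess}
\sin e(\gamma)=\min_{x\in S^2}\ \max_t\ x\cdot\gamma(t).
\end{equation}
\end{definition}

Thus the largest open cap that $\gamma$ misses has radius $\pi/2-e(\gamma)$.
The complement of that cap is a smallest closed cap containing $\gamma$, so
$\rad_{S^2}(\gamma)=\pi/2+e(\gamma)$. To find $\mr(S^1_L,S^2)$ is therefore to
find the greatest excess of a curve of length $\le L$. Equivalently, it is to
find the shortest curve that passes within a prescribed distance of every point
of the sphere.

Our first curve is a great circle, of excess $0$. By the lemma behind
Fenchel's theorem on total curvature \cite{F}, \cite{H}, nothing shorter
does as well:
\begin{equation}\label{x.fenchel}
e(\gamma)\ge0\ \Longrightarrow\ \len(\gamma)\ge2\pi .
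\end{equation}
Bergman \cite[\S5]{B} asks how $\mr(S^1_L,S^2)$ behaves beyond $L=2\pi$, and
in particular whether it is piecewise analytic.

Our second curve is the one he conjectures to be extremal from $2\pi$ until
somewhat past $3\pi$. The {\em crown} of height $\eta$ is the geodesic hexagon
whose vertices are equally spaced in longitude and have latitudes $\eta$ and
$-\eta$ alternately. Taking for $x$ the north pole in (\ref{x.excess}), we see
that its excess is at most $\eta$. Its length is
\begin{equation}\label{x.crown}
12\arccos\bigl(\tfrac{\sqrt3}{2}\cos\eta\bigr).
\end{equation}

For the third curve, fix $\ve\in(0,\pi/4]$. Throughout the paper we write
\[
s=\sin\ve,\qquad c=\cos\ve,\qquad w=\arcsin(\tan\ve).
\]
Place four pulleys of radius $\ve$ with centers equally spaced on the equator,
and pull a string taut alternately over and under them. In coordinates, the
{\em belt} $B_\ve$ consists of the four circular arcs
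\begin{equation}\label{x.belt}
(\pm c,\ s\sin\sigma,\ s\cos\sigma),\qquad
(s\sin\sigma,\ \pm c,\ -s\cos\sigma)\qquad(|\sigma|\le w),
\end{equation}
together with the four shortest geodesic segments that join them in order of
longitude. For $0\le\ve\le\pi/4$ let
\begin{equation}\label{x.Lambda}
\Lambda(\ve)=4\arccos(\tan^2\ve)+8\sin\ve\,\arcsin(\tan\ve).
\end{equation}
On differentiating, two terms cancel, leaving
\begin{equation}\label{x.Lambda'}
\Lambda'(\ve)=8cw .
\end{equation}
So $\Lambda$ increases from $2\pi$ to $2\sqrt2\,\pi$, and
$\Lambda(\ve)=2\pi+4\ve^2+O(\ve^6)$.

\begin{lemma}\label{L.belt}
For $0<\ve\le\pi/4$ we have $\len(B_\ve)=\Lambda(\ve)$ and $e(B_\ve)\ge\ve$.
\end{lemma}

\begin{proof}
The belt is invariant under changing the sign of the first or the second
coordinate, and under $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$. Its segment in the
quadrant $x_1,x_2\ge0$ joins $(c,\,s\tan\ve,\,s\cos w)$ to
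$(s\tan\ve,\,c,\,-s\cos w)$. These points have inner product $\tan^2\ve$, and
each arc has length $2sw$, which gives the length. The unit vector
$n=(-s,\,s,\,\sqrt{\cos2\ve}\,)$ is orthogonal to both points and to the
tangents of the arcs there, and the belt is a $C^1$ curve.

Let $x\in S^2$, and let $p\in B_\ve$ maximize $x\cdot p$. We must show that
$x\cdot p\ge s$. By symmetry we may assume $x_1,x_2,p_1,p_2\ge0$. The midpoints
of the four arcs sum to $0$, so $x\cdot p\ge0$.

If $p$ is interior to an arc, say the one about $(1,0,0)$, then $p$ maximizes
$x\cdot p$ on the whole circle containing that arc. Hence
$x\cdot p=cx_1+s\sqrt{1-x_1^2}\ge s$, since $c\ge s$.

Otherwise $p$ lies on the segment described above. Since $x$ is orthogonal to
the tangent at $p$, we have $(x\cdot p)^2=1-(x\cdot n)^2$. But
\[
x\cdot n\le-sx_1+c\sqrt{1-x_1^2}\le c,\qquad
-x\cdot n\le-sx_2+c\sqrt{1-x_2^2}\le c,
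\]
so again $x\cdot p\ge s$.
\end{proof}

This already disposes of the crown.

\begin{corollary}\label{C.crown}
For $2\pi<L\le3.48\,\pi$, the crown of length $L$ does not realize
$\mr(S^1_L,S^2)$.
\end{corollary}

\begin{proof}
At $\eta=\pi/4$ the length (\ref{x.crown}) exceeds $3.48\,\pi$, so our crown has
height $\eta<\pi/4$. On $[0,\pi/4]$ the derivative of (\ref{x.crown}) is
$12\sqrt3\sin\eta/\sqrt{1+3\sin^2\eta}\ge13\sin\eta$, while
$\Lambda'(\eta)\le4\pi\sin\eta$ by (\ref{x.Lambda'}). Both functions equal
$2\pi$ at $0$. Hence $\Lambda(\eta)<L$, so some belt $B_\ve$ with $\ve>\eta$
has length $\le L$.
\end{proof}

Our main result is that on an initial interval of lengths, the belt is exactly
the right curve.

\begin{theorem}\label{T.main}
There exists $\ve_0\in(0,\pi/4)$ such that every curve $\gamma$ with
$e(\gamma)>0$ satisfies
\begin{equation}\label{x.main}
\len(\gamma)\ \ge\ \Lambda\bigl(\min(e(\gamma),\ve_0)\bigr),
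\end{equation}
with equality only if $\gamma$ is congruent to a belt $B_\ve$ with
$\ve\le\ve_0$. Hence
\begin{equation}\label{x.answer}
\mr(S^1_L,S^2)=\pi/2+\Lambda^{-1}(L)\qquad(2\pi\le L\le\Lambda(\ve_0)),
\end{equation}
and for $L>2\pi$ in this range the extremal curve is unique up to congruence.
\end{theorem}

In particular, the mapping radius is analytic on $(2\pi,\Lambda(\ve_0))$, and as
$L$ decreases to $2\pi$ it equals
$\pi/2+\frac12\sqrt{L-2\pi}+O((L-2\pi)^{5/2})$.

The proof occupies \S\S\ref{S.eq}--\ref{S.id}. An extremal curve behaves like a
string pulled by the centers of the largest caps that it misses. We bound the
total pull, deduce that the string is pulled on only four arcs, and then solve
the equilibrium equation exactly. The second of these steps uses compactness,
which is why we get no numerical value for $\ve_0$. So let us first see what can
be said with no restriction on the length.

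\section{An upper bound for all lengths.}\label{S.upper}

The following fact is due to Wienholtz; see \cite{G}. We include a short proof.

\begin{lemma}\label{L.four}
For every curve $\gamma$ there exist $x_0\in S^2$ and parameter values
$t_1,t_2,t_3,t_4$, in this cyclic order, such that $x_0\cdot\gamma$ attains its
maximum at $t_1,t_3$ and its minimum at $t_2,t_4$.
\end{lemma}

\begin{proof}
Suppose not, and identify the parameter circle with the unit circle of $\R^2$.
For each $x$, the sets $A(x)$ and $B(x)$ on which $x\cdot\gamma$ is greatest and
least then lie in disjoint closed arcs. So the convex set
\[
V(x)=\{v\in\R^2\mid v\cdot a>v\cdot b\ \text{ for all } a\in A(x),\ b\in B(x)\}
\]
is nonempty. It omits $0$, it satisfies $V(-x)=-V(x)$, and each of its members
lies in $V(y)$ for all $y$ near $x$. A partition of unity gives a continuous
choice $v(x)\in V(x)$. Then $v(x)-v(-x)$ is an odd map $S^2\to\R^2$ with no zero,
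contrary to the Borsuk--Ulam theorem.
\end{proof}

\begin{theorem}\label{T.upper}
If $e(\gamma)=\ve>0$, then $\len(\gamma)\ge8\arccos(\cos\ve/\sqrt2\,)$. Hence for
$2\pi\le L\le2\sqrt2\,\pi$,
\begin{equation}\label{x.twosided}
\Lambda^{-1}(L)\ \le\ \mr(S^1_L,S^2)-\pi/2\ \le\
\arccos\bigl(\sqrt2\cos(L/8)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Crofton's formula says that $\len(\gamma)=\frac14\int_{S^2}k(x)\,dx$, where
$k(x)$ is the number of zeros of $x\cdot\gamma$. Since $\ve>0$, we have $k\ge2$
everywhere. Take $x_0$ and $t_i$ as in Lemma~\ref{L.four}, and let
$p_i=(-1)^{i-1}\gamma(t_i)$, so that $x_0\cdot p_i\ge\sin\ve$. On the set
$R=\{x\mid x\cdot p_i>0\text{ for }i=1,\dots,4\}$, and on $-R$, we have $k\ge4$.
Hence $\len(\gamma)\ge2\pi+\mathrm{area}(R)$.

Use polar coordinates $(r,\varphi)$ about $x_0$. Let $\varphi_i$ be the direction
opposite to that of $p_i$ (arbitrary if $p_i=x_0$), and let $\psi(\varphi)$ be the
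angle from $\varphi$ to the nearest $\varphi_i$. Then $R$ contains all points with
$r<\pi/2$ and $\tan r\cos\psi<\tan\ve$. These are the points with $r<r(\psi)$,
where $r(\psi)$ is nondecreasing in $\psi$. The set on which $\psi\le a$ has
measure at most $8a$, so
\begin{align*}
\mathrm{area}(R)\ \ge\ 8\int_0^{\pi/4}\!\bigl(1-\cos r(\psi)\bigr)\,d\psi
&=8\int_0^{\pi/4}\!\Bigl(1-\frac{\cos\ve\cos\psi}
{\sqrt{1-\cos^2\ve\,\sin^2\psi}}\Bigr)d\psi\\
&=2\pi-8\arcsin(\cos\ve/\sqrt2\,).
\end{align*}
This gives the first assertion, and with Lemma~\ref{L.belt} the second.
\end{proof}

The length in Theorem~\ref{T.upper} is $2\pi+4\ve^2+O(\ve^4)$, so it agrees with
$\Lambda(\ve)$ to second order. To close the remaining gap we need to know what
an extremal curve looks like.

\section{The equilibrium equation.}\label{S.eq}

Fix $\ve_0\in(0,\pi/4)$, to be taken small in the next section. On the curves of
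nonnegative excess, consider the functional
\[
F(\gamma)=\len(\gamma)-\Lambda\bigl(\min(e(\gamma),\ve_0)\bigr).
\]
Under uniform convergence, length is lower semicontinuous and excess is
continuous. So by the Arzel\`a--Ascoli theorem $F$ has a minimum, and by
Lemma~\ref{L.belt} that minimum is $\le0$. Call a curve {\em optimal} if it
minimizes $F$ and has positive excess. We shall prove:
\begin{equation}\label{x.goal}
\text{If $\ve_0$ is small, every optimal curve $\gamma$ is congruent to
$B_{e(\gamma)}$, and $e(\gamma)\le\ve_0$.}
\end{equation}
This yields Theorem~\ref{T.main}. Indeed, if the minimum of $F$ were negative, a
minimizer would be optimal by (\ref{x.fenchel}), while (\ref{x.goal}) gives $F=0$
on optimal curves. So the minimum is $0$, which is (\ref{x.main}), and a curve
giving equality there is optimal. Formula (\ref{x.answer}) then follows with the
help of Lemma~\ref{L.belt}.

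From now on, $\gamma$ is an optimal curve, parametrized by arc length on a circle
$T$, and $\ve=e(\gamma)$.

\begin{definition}\label{D.center}
Let $\A$ be the set of pairs $(x,\lambda)$ such that $x\in S^2$, $\lambda$ is a
probability measure on $T$, and
\begin{equation}\label{x.balance}
x\cdot\gamma\le s\ \text{ on }T,\qquad \int\gamma\,d\lambda=sx .
\end{equation}
An $x$ occurring in such a pair is a {\em center}. The points of the curve at
which $x\cdot\gamma=s$ are its {\em contacts}.
\end{definition}

The set $\A$ is compact when measures are given the weak topology. By
(\ref{x.balance}), each $\lambda$ is supported on the contacts of its $x$.

The advantage of minimizing $F$, rather than minimizing length with the excess
fixed, is that the size of the Lagrange multiplier is then bounded in advance.

\begin{lemma}\label{L.eq}
We have $\ve\le\ve_0$ and $\len(\gamma)\le\Lambda(\ve)$. There is a nonnegative
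measure $m$ on $\A$, of total mass at most $8w$, such that in the sense of
distributions
\begin{equation}\label{x.eq}
\gamma''+\gamma=-\int_\A(x-s\gamma)\,\lambda\ dm(x,\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Given a smooth map $\xi:T\to\R^3$ and small $\delta>0$, let
$\gamma_\delta=(\gamma+\delta\xi)/|\gamma+\delta\xi|$. Then
\[
\len(\gamma_\delta)=\len(\gamma)+\delta\,\ell(\xi)+O(\delta^2),\qquad
\text{where }\ \ell(\xi)=\int_T(\gamma'\cdot\xi'-\gamma\cdot\xi).
\]
If $\ve>\ve_0$, minimality gives $\ell=0$. Then $\gamma$ traces a great circle and
has excess $0$, a contradiction. So $\ve\le\ve_0$, and $F(\gamma)\le0$ gives the
bound on the length.

Let $b(\xi)=\min_{(x,\lambda)\in\A}\int(x-s\gamma)\cdot\xi\,d\lambda$. We claim
that
\begin{equation}\label{x.liminf}
\liminf_{\delta\to0}\ \bigl(\sin e(\gamma_\delta)-s\bigr)/\delta\ \ge\ b(\xi).
\end{equation}
Take a sequence of values $\delta$ realizing the lower limit, which is finite.
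Let $x_\delta$ attain the minimum in (\ref{x.excess}) for $\gamma_\delta$. We may
assume that $x_\delta\to x$, and then $\max x\cdot\gamma=s$.

Fix a vector $v\perp x$. By (\ref{x.excess}) for $\gamma$, there are points
$t_\delta$ with
\[
(x_\delta+\delta v)\cdot\gamma(t_\delta)\ \ge\ s\,|x_\delta+\delta v|=s+o(\delta).
\]
Along a subsequence $t_\delta\to t$, where $x\cdot\gamma(t)=s$. Since
$\gamma_\delta=\gamma+\delta(\xi-(\xi\cdot\gamma)\gamma)+O(\delta^2)$, we get
\[
\sin e(\gamma_\delta)\ \ge\ x_\delta\cdot\gamma_\delta(t_\delta)\ \ge\
s+\delta\bigl((x-s\gamma(t))\cdot\xi(t)-v\cdot\gamma(t)\bigr)+o(\delta).
\]
So the left side of (\ref{x.liminf}) is at least
\[
\sup_{v\perp x}\ \min_\lambda\ \int\bigl((x-s\gamma)\cdot\xi-v\cdot\gamma\bigr)\,d\lambda,
\]
where $\lambda$ runs over the probability measures on the compact set where
$x\cdot\gamma=s$. By the minimax theorem we may interchange $\sup$ and $\min$.
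The supremum over $v$ is then infinite unless $\int\gamma\,d\lambda=sx$, that is,
unless $(x,\lambda)\in\A$. This proves (\ref{x.liminf}).

Now $F(\gamma_\delta)\ge F(\gamma)$. Since $\Lambda$ is increasing and
$\Lambda'(\ve)/c=8w$, this and (\ref{x.liminf}) give
\[
\ell(\xi)\ \ge\ 8w\,\min(b(\xi),0)\qquad\text{for all }\xi .
\]
The right side is the least value at $\xi$ of the functionals
$\xi\mapsto\iint(x-s\gamma)\cdot\xi\,d\lambda\,dm$, as $m$ runs over the
nonnegative measures on $\A$ of mass $\le8w$. These functionals form a convex set,
compact under pointwise convergence. By the Hahn--Banach separation theorem $\ell$
is one of them, which is (\ref{x.eq}).
\end{proof}

By (\ref{x.eq}), $\gamma'$ has bounded variation. Let us call
$N=\gamma\times\gamma'$ the {\em pole} of $\gamma$; it is the pole of the tangent
great circle. It has one-sided limits $N^-$ and $N^+$ everywhere, and a point at
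which these differ is a {\em corner}. Taking the cross product of $\gamma$ with
(\ref{x.eq}), we get
\begin{equation}\label{x.dN}
dN=\int_\A(x\times\gamma)\,\lambda\ dm(x,\lambda).
\end{equation}
So $N$ is constant, and $\gamma$ is a geodesic, on any interval free of contacts.
The total variation of $N$ is at most $8cw$.

\section{Where the curve is pulled.}\label{S.where}

\begin{lemma}\label{L.where}
If $\ve_0$ is small enough, then for every optimal curve $\gamma$ one can choose
orthonormal coordinates, with north pole $e_3$ and longitude $\theta$, so that the
following hold.\\[4pt]
\textup{(i)}\ \ The curve lies within $1/100$ of the equator, and its poles lie
within $1/100$ of $e_3$. Along it $\theta$ increases by $2\pi$, with
$|\theta'-1|\le1/100$. Also $\ve\le1/100$.\\[4pt]
\textup{(ii)}\ \ Every center lies within $1/100$ of $e_3$ or of $-e_3$. We call it
{\em northern} or {\em southern} accordingly. Both kinds occur.\\[4pt]
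\textup{(iii)}\ \ For $j=1,\dots,4$, let $I_j$ be the arc of $\gamma$ on which
$|\theta-(j-1)\pi/2|<\pi/8$. The contacts of northern centers lie in $I_1\cup I_3$,
and those of southern centers in $I_2\cup I_4$.
\end{lemma}

\begin{proof}
Suppose the conclusion fails for a sequence of optimal curves, with $\ve_0\to0$
and hence $\ve\to0$. We suppress the index of the sequence.

Take for $e_3$ one of the poles of $\gamma$. Since $8cw=O(\ve)$, we have
$N=e_3+O(\ve)$. As $\gamma$ and $\gamma'$ are orthogonal to $N$, their third
coordinates are $O(\ve)$, and $\theta'=N_3/(1-\gamma_3^2)=1+O(\ve^2)$. Since
$\len(\gamma)\le\Lambda(\ve)<3\pi$, the curve goes around just once. This gives
(i). Writing $u_\theta=(\cos\theta,\sin\theta,0)$, we have
\[
\gamma=(1+O(\ve^2))\,u_\theta+\ve\,h(\theta)\,e_3 ,
\]
where the functions $h$ are uniformly bounded and uniformly Lipschitz.

The curve passes within $O(\ve)$ of every point of the equator. So every center
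has the form
\begin{equation}\label{x.form}
x=\ve a\pm(1+O(\ve^2))\,e_3,\qquad a\perp e_3,\quad|a|=O(1).
\end{equation}
For any unit vector of this form,
\begin{equation}\label{x.lin}
x\cdot\gamma=\ve\,(a\cdot u_\theta\pm h(\theta))+O(\ve^3).
\end{equation}
Let $\mu_+$ and $\mu_-$ be the integrals of $\ve^{-1}\lambda\,dm$ over the northern
and the southern centers, regarded as measures in $\theta$. Pass to a subsequence
along which $h$ converges uniformly and $\mu_\pm$ converge weakly, and use the same
letters for the limits. Writing $|\mu|$ for total mass, we obtain
\begin{gather}
h''+h=\mu_--\mu_+,\qquad |\mu_+|+|\mu_-|\le8,\label{x.lim1}\\
\int u_\theta\,d\mu_\pm=0,\qquad \int h\,d\mu_+=|\mu_+|,\label{x.lim2}\\
\max_\theta\,(a\cdot u_\theta\pm h(\theta))\ge1\quad\text{for all }a\perp e_3 .
\label{x.lim3}
\end{gather}
Here (\ref{x.lim1}) comes from the third coordinate of (\ref{x.eq}) and the bound
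$8w$. Next, (\ref{x.lim2}) comes from $\int\gamma\,d\lambda=sx$ and (\ref{x.form}).
Finally, (\ref{x.lim3}) comes from (\ref{x.excess}) and (\ref{x.lin}).

We now use Minkowski's existence theorem in the plane \cite{S}: a nonnegative
measure $\mu$ on the circle with $\int u_\theta\,d\mu=0$ equals $H''+H$, where $H$
is the support function of a compact convex set of perimeter $|\mu|$. (A segment
has perimeter twice its length.) Let $K_\pm$ be the sets so associated with
$\mu_\pm$, and $H_\pm$ their support functions. However $K_\pm$ are translated,
(\ref{x.lim1}) gives
\[
h=H_--H_++b\cdot u_\theta\qquad\text{for some vector }b.
\]
Translate $K_+$ so that it contains $0$, and $K_-$ so that its circumcenter is $0$.
Then $h-b\cdot u_\theta$ is at most the circumradius of $K_-$, which is therefore
$\ge1$ by (\ref{x.lim3}). In the same way, $K_+$ has circumradius $\ge1$.

A closed plane curve of length $l$ lies in a disc of radius $l/4$
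\cite[Lemma~2]{B}. So each of $K_\pm$ has perimeter $\ge4$. By (\ref{x.lim1}), both
have perimeter exactly $4$ and circumradius exactly $1$. In particular
$|\mu_\pm|>0$, which with (\ref{x.form}) gives (ii). A compact convex set contains
either a diameter of its circumcircle or an acute triangle inscribed in that circle,
and such a triangle has perimeter more than four times the radius. Hence $K_+$ and
$K_-$ are segments of length $2$.

After rotating about $e_3$, we may take $H_+=|\sin\theta|$ and
$H_-=|\cos(\theta-\beta)|$. Then $\mu_+$ has mass $2$ at each of $0$ and $\pi$, and
the last equation of (\ref{x.lim2}) says that $|\cos\beta|=1$. Thus
\[
h(\theta)=|\cos\theta|-|\sin\theta|+b\cdot u_\theta .
\]

Let $\theta_0$ be a limit of longitudes of contacts of northern centers. By
(\ref{x.form}) and (\ref{x.lin}), some function
\[
g(\theta)=|\cos\theta|-|\sin\theta|+a_1\cos\theta+a_2\sin\theta
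\]
has maximum value $1$, attained at $\theta_0$. Evaluating at $0$ and $\pi$ gives
$a_1=0$, and looking near $0$ then gives $|a_2|\le1$. So
$g(\theta)\le|\cos\theta|$, and $\theta_0$ is $0$ or $\pi$. In the same way, the
longitudes of contacts of southern centers accumulate only at $\pm\pi/2$. So (iii)
also holds far out in our subsequence, a contradiction.
\end{proof}

\section{Identifying the curve.}\label{S.id}

We now fix $\ve_0$, $\gamma$ and coordinates as in Lemma~\ref{L.where}. From here
on there are no more approximations. We state our lemmas for northern centers.
Reflection in the equatorial plane, followed by a quarter turn, gives the
corresponding statements for southern ones. Points of each $I_j$ are ordered by
increasing longitude.

If $y$ is a unit vector within $1/10$ of $e_3$, then $y\cdot(x-s\gamma)>0$ for every
northern center $x$. So (\ref{x.eq}) shows that
\begin{equation}\label{x.concave}
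(y\cdot\gamma)''+y\cdot\gamma\le0\qquad\text{on }I_1\cup I_3 .
\end{equation}

\begin{lemma}\label{L.pairs}
\textup{(i)}\ \ A northern center $x$ has exactly two contacts, $p\in I_1$ and
$q\in I_3$. They satisfy $p+q=2sx$, and the corresponding $\lambda$ gives each of
them weight $1/2$.\\[4pt]
\textup{(ii)}\ \ If $p',q'$ are the contacts of another northern center $x'$, and
$p<p'$, then $q'\le q$.
\end{lemma}

\begin{proof}
(i)\ \ The arcs $I_1$ and $I_3$ are shorter than $\pi$. If $x\cdot\gamma$ took the
value $s$ at two points of one of them, then by (\ref{x.concave}) it would be at
least as large, between these points, as the solution of $u''+u=0$ with the same end
values. That solution exceeds $s$, contradicting (\ref{x.balance}). So each arc holds
at most one contact. By (\ref{x.balance}) there must be two. Their components
orthogonal to $x$ both have length $c$, so these components are opposite and the
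weights are equal.

(ii)\ \ Suppose $p<p'$ and $q<q'$. By (i), the linear functional
$y\mapsto(x-x')\cdot y$ is positive at $p,q$ and negative at $p',q'$. So the shortest
geodesic arcs $pq$ and $p'q'$ are disjoint. But apart from their ends, these arcs lie
in the open caps of radius $\pi/2-\ve$ about $x$ and $x'$. Those caps contain $e_3$
and miss $\gamma$, so they lie on the same side of the Jordan curve $\gamma$. Since
the ends of the two arcs alternate along $\gamma$, the arcs must meet, a
contradiction.
\end{proof}

We may thus regard $m$ as a measure on the set of centers. Note that
\begin{equation}\label{x.opposite}
x\times q=-\,x\times p ,
\end{equation}
so that a center makes opposite contributions to (\ref{x.dN}) at its two contacts.

Let us describe the poles at a point $p\in I_1\cup I_3$. They lie on the great circle
$p^\perp$. Let $N_\varphi$ $(0\le\varphi\le\alpha)$ be the short arc of that circle
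from $N^-(p)$ to $N^+(p)$, parametrized by arc length. We call it the {\em polar arc}
at $p$, and call $\alpha$ the {\em angle} at $p$. By (\ref{x.dN}), the jump
$N^+(p)-N^-(p)$ is an integral of vectors $x\times p$ with $x$ near $e_3$. So $p$ is a
corner if and only if the centers having $p$ as a contact form a set of positive
measure, and the direction of the polar arc is given by
\[
\dot N_\varphi=N_\varphi\times p .
\]
Since $\gamma'=N\times\gamma$, a vector $y\in p^\perp$ near $e_3$ lies on the polar arc
if and only if the left derivative of $y\cdot\gamma$ at $p$ is $\ge0$ and its right
derivative is $\le0$. This has two consequences. First, by (\ref{x.concave}),
\begin{equation}\label{x.support}
N_\varphi\cdot\gamma\le0\quad\text{near }p .
\end{equation}
Second, if $p$ is a contact of $x$, then the unit vector
\[
n(x,p)=(x-sp)/c
\]
lies on the polar arc at $p$.

\begin{lemma}\label{L.oneside}
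Let $p,q$ be the contacts of a northern center $x$, {\em in either order}. Then
$N^+(p)=n(x,p)$ or $N^-(q)=n(x,q)$.
\end{lemma}

\begin{proof}
Suppose neither holds, and let $\tau=(x\times p)/c$. By (\ref{x.opposite}), for small
$a>0$ the polar arcs at $p$ and $q$ contain, respectively, the points
\[
y_1=\cos a\ n(x,p)+\sin a\ \tau,\qquad y_2=\cos a\ n(x,q)+\sin a\ \tau .
\]
The points $n(x,p)$ and $n(x,q)$ are at distance $2\ve$, with midpoint $x$. So
$y_1\cdot y_2=\cos^2a\,\cos2\ve+\sin^2a>\cos2\ve$. Hence the midpoint $y$ of $y_1$ and
$y_2$ is at distance $<\ve$ from both, and it tends to $x$ as $a\to0$.

Since $p$ and $q$ are the only contacts of $x$, for small $a$ a point of $\gamma$
nearest to $y$ is close to $p$ or to $q$. By (\ref{x.support}), that point is at
distance $\ge\pi/2$ from $y_1$ or from $y_2$. So it is at distance $>\pi/2-\ve$ from
$y$, contradicting $e(\gamma)=\ve$.
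\end{proof}

\begin{lemma}\label{L.nocorner}
The curve $\gamma$ has no corners.
\end{lemma}

\begin{proof}
Every corner is a contact, so by symmetry it suffices to consider a corner
$p\in I_1\cup I_3$. Let its angle be $\alpha>0$. A center with contact $p$ has the form
$x_\varphi=sp+cN_\varphi$ for some $\varphi\in[0,\alpha]$. By Lemma~\ref{L.pairs}(i),
its other contact $q_\varphi$ satisfies
\begin{equation}\label{x.q}
q_\varphi=-\cos2\ve\ p+\sin2\ve\ N_\varphi,\qquad
n(x_\varphi,q_\varphi)=\sin2\ve\ p+\cos2\ve\ N_\varphi .
\end{equation}
The direction $\dot N_\varphi$ is nearly that of increasing longitude at $p$, and
$q_\varphi$ is nearly antipodal to $p$. So $q_\varphi$ moves strictly backward along
$\gamma$ as $\varphi$ increases.

Let $f$ be the measure on $[0,\alpha]$ obtained by restricting $(c/2)\,m$ to these
centers. Since $x_\varphi\times p=c\,\dot N_\varphi$, (\ref{x.dN}) gives
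\begin{equation}\label{x.jump}
N_\alpha-N_0=\int_{[0,\alpha]}\dot N_\varphi\ df(\varphi).
\end{equation}
Let $\varphi_1$ and $\varphi_2$ be the least and greatest points of the support of $f$.
The left side of (\ref{x.jump}) is parallel to $\dot N_{\alpha/2}$, so
$\varphi_1\le\alpha/2\le\varphi_2$.

For a center $x_\varphi$, Lemma~\ref{L.oneside} shows that
$N^-(q_\varphi)=n(x_\varphi,q_\varphi)$ if $\varphi<\alpha$, and that
$N^+(q_\varphi)=n(x_\varphi,q_\varphi)$ if $\varphi>0$. In particular $q_\varphi$ is not
a corner when $0<\varphi<\alpha$, so $f$ has no atoms in $(0,\alpha)$. By
Lemma~\ref{L.pairs}(ii), the only centers with a contact strictly between
$q_{\varphi_2}$ and $q_{\varphi_1}$ are the centers $x_\varphi$ with
$\varphi_1<\varphi<\varphi_2$. Integrating (\ref{x.dN}) over that open arc, and using
(\ref{x.opposite}) and (\ref{x.q}), we get
\[
\int_{(\varphi_1,\varphi_2)}\dot N_\varphi\ df(\varphi)
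=\cos2\ve\ (N_{\varphi_2}-N_{\varphi_1}).
\]
Subtracting this from (\ref{x.jump}) leaves
\[
f(\{0\})\,\dot N_0+f(\{\alpha\})\,\dot N_\alpha
=\int_0^\alpha\bigl(1-\cos2\ve\ \mathbf 1_{[\varphi_1,\varphi_2]}(\varphi)\bigr)
\,\dot N_\varphi\ d\varphi .
\]
The scalar factor in the integrand is positive, so the right side lies in the interior
of the plane cone spanned by $\dot N_0$ and $\dot N_\alpha$. Hence $f$ has atoms at both
$0$ and $\alpha$. It follows that $\varphi_1=0$ and $\varphi_2=\alpha$, and solving the
last equation,
\begin{equation}\label{x.atoms}
f(\{0\})=f(\{\alpha\})=(1-\cos2\ve)\tan(\alpha/2).
\end{equation}

This holds at every corner in $I_1\cup I_3$. Thus each such corner has a {\em first} and
a {\em last} center, both atoms of $m$. These are the only atoms of $m$ having that
contact, and the mass of either one determines the angle.

The last center $x_\alpha$ at $p$, being an atom, makes $q_\alpha$ a corner. We saw that
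$N^+(q_\alpha)=n(x_\alpha,q_\alpha)$, so $x_\alpha$ is the last center at $q_\alpha$ too,
and by (\ref{x.atoms}) the angle there is $\alpha$. In the same way, the first center at
$q_\alpha$ is the first center at its other contact $p'$, which is again a corner of
angle $\alpha$. The backward motion noted after (\ref{x.q}), applied at $q_\alpha$, shows
that $p'>p$. Repeating this gives infinitely many corners of angle $\alpha$. That is
impossible, since $N$ has bounded variation.
\end{proof}

We can now read off the curve.

\begin{proof}[Proof of \textup{(\ref{x.goal})}, and hence of Theorem~\ref{T.main}]
Let $N_{12},N_{23},N_{34},N_{41}$ be the constant values of $N$ on the four gaps between
the arcs $I_j$. Let $x$ be a northern center, with contacts $p\in I_1$ and $q\in I_3$.

Compare the set of centers having a contact in $I_1$ before $p$ with the set of those
having a contact in $I_3$ after $q$. By Lemma~\ref{L.pairs}(ii), these sets differ only
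by centers having $p$ or $q$ as a contact. By Lemma~\ref{L.nocorner}, such centers form a
null set. So (\ref{x.dN}) and (\ref{x.opposite}) give
\begin{equation}\label{x.const}
N(p)-N(q)=N_{41}-N_{34}=N_{12}-N_{23},
\end{equation}
where the second equality comes from integrating over the whole of $I_1$ and $I_3$. On
the other hand, since there are no corners,
\[
N(p)-N(q)=n(x,p)-n(x,q)=-(s/c)\,(p-q).
\]
So $p-q$ does not depend on $x$. It has length $2c$ and is orthogonal to $x$; write it as
$2cP$. Then for every northern center,
\begin{equation}\label{x.P}
x\perp P,\qquad p=sx+cP,\qquad q=sx-cP,\qquad N(p)=cx-sP,\qquad N(q)=cx+sP .
\end{equation}

The contacts in $I_1$ form a compact set, and $N$ is continuous, and constant on each
complementary interval. By (\ref{x.P}), distinct contacts in $I_1$ have distinct poles.
So the contacts in $I_1$ fill an interval, on which $\gamma$ follows the circle of radius
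$\ve$ about $P$. Likewise, in $I_3$ it follows the circle of radius $\ve$ about $-P$.
Moreover $N_{41}\cdot P=N_{12}\cdot P=-s$, and by (\ref{x.const}),
\[
N_{23}=N_{12}+2sP,\qquad N_{34}=N_{41}+2sP .
\]

The southern centers $z$ similarly give a unit vector $Q\perp z$. Their contacts are
$sz+cQ\in I_2$ and $sz-cQ\in I_4$, with poles $-cz+sQ$ and $-cz-sQ$ respectively. Hence
$N_{12}\cdot Q=N_{23}\cdot Q=s$ and $N_{34}\cdot Q=N_{41}\cdot Q=-s$. Since
$N_{23}-N_{12}=2sP$, we conclude that $P\perp Q$.

Complete $P,Q$ to an orthonormal basis by a vector $R$ near $e_3$. In this basis, the four
poles $N_{12},N_{23},N_{34},N_{41}$ are the four points $(\pm s,\pm s,\sqrt{\cos2\ve}\,)$.
By (\ref{x.P}), the northern centers fill the short great-circle arc with ends
$(0,\pm\sin w,\cos w)$. Likewise the southern centers fill the one with ends
$(\pm\sin w,0,-\cos w)$. So the contacts form exactly the four arcs (\ref{x.belt}). The
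rest of $\gamma$ consists of four geodesic segments, each shorter than $\pi$ by
Lemma~\ref{L.where}. Thus $\gamma$ is the belt $B_\ve$, and $\ve\le\ve_0$ by
Lemma~\ref{L.eq}.
\end{proof}

\section{Related literature (and two questions).}\label{S.lit}

The closest earlier results come from an area estimate. A closed curve passing within
$\rho\le\pi/2$ of every point of $S^2$ has length at least $2\pi/\sin\rho$; see, for
instance, \cite[Corollary~5]{P}. The sphere-filling ropes of Gerlach and von der Mosel
\cite{GM} attain this bound when $\rho=\pi/2k$ for a positive integer $k$. This
determines $\mr(S^1_L,S^2)$ at the isolated lengths $L=2\pi/\sin(\pi/2k)$. To my
knowledge, these were the only lengths above $2\pi$ at which its value was known.

In our notation the area estimate reads $\len(\gamma)\ge2\pi/\cos\ve=2\pi+\pi\ve^2+\cdots$.
Theorem~\ref{T.upper} replaces the coefficient $\pi$ by the correct value $4$, and
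Theorem~\ref{T.main} gives the whole function for small $\ve$.

The belts join the first two ropes. As $\ve\to0$ they tend to a great circle. At
$\ve=\pi/4$ their segments vanish, leaving a curve made of four semicircles. Up to scale,
this is the curve which Ghomi and Wenk \cite{GW1}, \cite{GW2}, settling a conjecture of
Zalgaller, proved to be the shortest closed space curve whose convex hull contains a given
ball. Since $e(\gamma)\ge\ve$ says that the convex hull of $\gamma$ contains the ball of
radius $\sin\ve$ about $0$, our problem is theirs with the curve confined to a larger
concentric sphere.

The limiting problem (\ref{x.lim1})--(\ref{x.lim3}) is a form of the inequality of Betke
and Weil \cite{BW}. That inequality bounds the mixed area of two plane convex sets by one
eighth of the product of their perimeters, with equality for perpendicular segments; our
use of the circumradius follows a familiar proof of it. Curves made of circular arcs and
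tangent segments, held in place by the points farthest from them, also occur in the planar
theory of maximal distance minimizers \cite{MPS}, \cite{CT}.

By Lemma~\ref{L.belt} and the area estimate, formula (\ref{x.answer}) is also correct at
$L=2\sqrt2\,\pi$. For intermediate $L$, numerical evaluation shows that the lower bound in
(\ref{x.twosided}) is within $0.03$ of the better of the two upper bounds. So we ask

\begin{question}\label{Q.all}
Does \textup{(\ref{x.answer})} hold for all $L\in[2\pi,2\sqrt2\,\pi]$?
\end{question}

I expect so, but have not proved it. The equation of \S\ref{S.eq} is available for every
$\ve_0<\pi/4$. The main difficulty is to replace Lemma~\ref{L.where}, whose essential role
is to exclude centers with three or more contacts, such as the north pole has for a crown.

Bergman's question also concerns arcs, which we have not treated, and spheres of higher
dimension. For $S^3\subseteq\mathbb C^2$ there is a natural candidate, the curve
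$t\mapsto(c\,e^{it},\,s\,e^{2it})$, of length $2\pi\sqrt{1+3s^2}$. If $\tan\ve\le1/2$, its
excess is at least $\ve$.

To see this, take a unit vector whose two coordinates have absolute values $a$ and $b$.
After a shift of $t$, its real inner product with the curve is
$ca\cos(t-\varphi)+sb\cos2t$ for some $\varphi$. Let $t_0=\arcsin(a/2)$. At one of the four
points $\pm t_0,\ \pi\pm t_0$ we have $\cos(t-\varphi)\ge a/2$. There the inner product is
at least
\[
s\bigl(a^2+b(1-a^2/2)\bigr)=s\bigl(1+b(1-b)^2/2\bigr)\ge s .
\]

\begin{question}\label{Q.S3}
Is $\mr(S^1_L,S^3)=\pi/2+\ve$ whenever $L=2\pi\sqrt{1+3\sin^2\ve}$ and
$0\le\tan\ve\le1/2$?
\end{question}

\end{document}
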